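# Stability conditions on arrow categories without gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a stable ∞-category $\mathscr C$, Kawatani constructed two maps $d_0^*,d_1^*$ from reasonable stability conditions on $\mathrm h\mathscr C$ to those on $\mathrm h(\mathscr C^{\Delta^1})$. He proved that they are continuous and injective, have disjoint closed images, and preserve and reflect fullness. We prove this directly from Bridgeland's definitions, for all locally finite stability conditions. Both maps are rotations of a single map, for which an arrow is semistable when its two ends are semistable of the same phase. We also give a short proof that the two images are joined by a path in the case of $\mathbb P^1$.

## 1. Introduction

Let $\mathscr C$ be a nonzero, essentially small stable ∞-category. Put $T=\mathrm h\mathscr C$ and $D=\mathrm h(\mathscr C^{\Delta^1})$. An object of $D$ is an arrow $f\colon x\to y$ of $\mathscr C$. Its *ends* are $d_1f=x$ and $d_0f=y$. We write $\operatorname{Stab}$ for the space of locally finite stability conditions and $\operatorname{Stab}^r$ for the subspace of reasonable ones.

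**Theorem A.** *For every $\sigma=(Z,\mathcal P)\in\operatorname{Stab}T$, the following data define points of $\operatorname{Stab}D$.*

| | central charge of $f\colon x\to y$ | $f\ne0$ is semistable of phase $\phi$ if and only if |
|---|---|---|
| $d_0^*\sigma$ | $Z(y)+Z(\operatorname{cof}f)$ | $y,\ \operatorname{cof}f\in\mathcal P(\phi)$ |
| $d_1^*\sigma$ | $Z(\operatorname{fib}f)+Z(x)$ | $\operatorname{fib}f,\ x\in\mathcal P(\phi)$ |

*The maps $d_0^*,d_1^*\colon\operatorname{Stab}T\to\operatorname{Stab}D$ have the following properties.*

1. *Each is a homeomorphism onto its image, and $d_i^*\sigma$ is reasonable if and only if $\sigma$ is.*
2. *Their images are disjoint.*
3. *Their images are closed.*
4. *$d_i^*\sigma$ is full if and only if $\sigma$ is.*

On $\operatorname{Stab}^rT$ these are Kawatani's maps, as we check at the end of §3. By (1), we have $d_i^*(\operatorname{Stab}^rT)=d_i^*(\operatorname{Stab}T)\cap\operatorname{Stab}^rD$. So Theorem A contains his main theorem [K1, Theorem 1.2]. The assumption $\mathscr C\neq0$ is implicit there, since (2) fails for the zero category.

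### Previous work

The proof in [K1] assumes that $\sigma$ is reasonable and that $K_0(T)$ has finite rank. It uses two semiorthogonal decompositions of $D$ and the following ingredients.

- Existence and continuity come from the gluing theorems of Collins and Polishchuk [CP, Theorems 3.6 and 4.3].
- The semistable objects are then classified by constructing destabilizing subobjects and quotients in the glued heart.
- Closedness uses this classification and the inducing results of Macrì, Mehrotra and Stellari [MMS, Lemmas 2.8 and 2.9].
- Fullness uses the classification and the equivalence of fullness with the support property [BM, Appendix B].

Evangelatos and Haiden [EH] have since shown that Collins–Polishchuk gluing preserves the support property. This gives one implication of (4) within the gluing framework. Aravena, Liu and Tevelev [ALT, §3] construct stability conditions on quiver diagrams, using weighted central charges and reflection functors. They work with smooth proper complex dg categories and assume the support property.

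### What is new

The contribution is a proof of the whole theorem that needs none of the four ingredients above. It rests on three observations.

- Rotating exact triangles turns both $d_0^*$ and $d_1^*$ into one map $\sigma\mapsto\sigma^\Delta$.
- The slicing of $\sigma^\Delta$ can be written down first and checked directly. There are then no semistable objects to classify, and continuity and fullness follow from exact formulas for distances and norms.
- The image of this map is cut out by equalities between continuous functions.

The proof also removes the hypotheses of reasonableness and finite rank.

I claim no novelty for the general idea of defining a slicing componentwise. Forms of it occur in [CP, Proposition 3.5(b)], under a stronger orthogonality hypothesis than is available here, and in [FL]; compare also [ALT]. Rotation is standard, and appears in the Serre functor computations of [K1, §2.4] and [MRR]. Recovering $\sigma$ from identity arrows is taken from [K1], following [MMS].

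Section 4 treats the second theorem of [K1], on $\mathbb P^1$. It is not needed for Theorem A.

## 2. Definitions

### Stability conditions

We follow [Br]. A *stability condition* $\sigma=(Z,\mathcal P)$ on a triangulated category consists of a homomorphism $Z\colon K_0\to\mathbb C$ and full additive subcategories $\mathcal P(\phi)$, for $\phi\in\mathbb R$, satisfying these axioms.

- **(S1)** $Z(E)\in\mathbb R_{>0}e^{i\pi\phi}$ for $0\ne E\in\mathcal P(\phi)$.
- **(S2)** $\mathcal P(\phi+1)=\mathcal P(\phi)[1]$.
- **(S3)** $\operatorname{Hom}(\mathcal P(\phi),\mathcal P(\psi))=0$ for $\phi>\psi$.
- **(S4)** Every object has a finite filtration by exact triangles, with nonzero factors in $\mathcal P(\phi_1),\dots,\mathcal P(\phi_n)$ and $\phi_1>\dots>\phi_n$.

Nonzero objects of $\mathcal P(\phi)$ are *semistable*. The Harder–Narasimhan (HN) filtration in (S4) is unique. We call $\phi_1,\dots,\phi_n$ the *phases* of the object $E$, and set $\phi^+_\sigma(E)=\phi_1$ and $\phi^-_\sigma(E)=\phi_n$. With the convention $\phi^\pm_\sigma(0)=\mp\infty$,
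$$E\in\mathcal P(\phi)\iff \phi^+_\sigma(E)\le\phi\le\phi^-_\sigma(E).\tag{2.1}$$

For an interval $I$, the category $\mathcal P(I)$ consists of the objects whose phases all lie in $I$. A stability condition is determined by $Z$ and its *heart* $\mathcal P((0,1])$ [Br, Proposition 5.3].

If $I$ has length less than $1$, the strict short exact sequences of $\mathcal P(I)$ are the exact triangles with all three terms in $\mathcal P(I)$ [Br, Lemma 4.3]. We call $\sigma$ *locally finite* if, for some $\eta\in(0,\frac12)$ and all $t$, ascending and descending chains of strict subobjects of any object of $\mathcal P((t-\eta,t+\eta))$ stabilize. We call $\sigma$ *reasonable* if $|Z|$ has positive infimum on semistable objects.

For $U\in\operatorname{Hom}(K_0,\mathbb C)$ and $\sigma'=(Z',\mathcal P')$, put
$$\|U\|_\sigma=\sup_{E\text{ semistable}}\frac{|U(E)|}{|Z(E)|},\qquad d(\mathcal P,\mathcal P')=\sup_{E\ne0}\ \max_\pm|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|.$$
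Both take values in $[0,\infty]$. For small $\epsilon>0$, the sets
$$B_\epsilon(\sigma)=\{\sigma' : \|Z'-Z\|_\sigma<\sin\pi\epsilon,\ d(\mathcal P,\mathcal P')<\epsilon\}$$
form a basis of neighbourhoods of $\sigma$ [Br, §6]. For a fixed $E\neq 0$, the functions $\phi_\sigma^\pm(E)$ are therefore continuous in $\sigma$. So is $Z(E)$, as one sees by summing over the HN factors of $E$.

Finally, $\sigma$ is *full* if $\|U\|_\sigma<\infty$ for every $U$. The tangent space at $\sigma$ is $\{U:\|U\|_\sigma<\infty\}$ [Br, Theorem 1.2 and §6]. In finite rank, fullness thus says that this space has dimension $\operatorname{rank}K_0$, which is the wording in [K1].

### Arrows

We use three formal facts about $\mathscr C^{\Delta^1}$; see [Lu, §§1.1.1 and 1.1.3] for the background.

**Cones are computed at the two ends.** In particular, $d_0$ and $d_1$ are exact, as are the functors sending $a$ to $(0\to a)$, to $(a\to0)$ and to $sa:=\mathrm{id}_a$. An object of $D$ is zero exactly when both its ends are. The functor $s$ is faithful because $d_0s=\mathrm{id}$.

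**Morphisms.** For $f\colon x\to y$ and $g\colon x'\to y'$ there is an exact sequence
$$\operatorname{Hom}(x[1],y')\to\operatorname{Hom}_D(f,g)\to\operatorname{Hom}(x,x')\oplus\operatorname{Hom}(y,y')\xrightarrow{(u,v)\mapsto gu-vf}\operatorname{Hom}(x,y').\tag{2.2}$$
Indeed, $f$ is the pushout of $sx\leftarrow(0\to x)\to(0\to y)$, as one checks at each end. This gives a triangle $(0\to x)\to sx\oplus(0\to y)\to f$. Apply $\operatorname{Hom}_D(-,g)$, and use that $s$ is left adjoint to $d_1$ and $a\mapsto(0\to a)$ is left adjoint to $d_0$. By (2.2), every commutative square in $T$ lifts to a morphism in $D$.

**Rotation.** A cofibre sequence is determined by its first arrow, and a fibre sequence by its second, up to contractible choice. In a stable ∞-category the two kinds of sequence coincide. Hence there is an exact autoequivalence $R$ of $D$ with
$$Rf=(y\to\operatorname{cof}f),\qquad R^{-1}f=(\operatorname{fib}f\to x).$$

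## 3. Proof of Theorem A

Throughout, $f$ denotes an arrow $x\to y$. For any stability condition $\sigma=(Z,\mathcal P)$ on $T$, define $\sigma^\Delta=(Z^\Delta,\mathcal P^\Delta)$ by
$$Z^\Delta(f)=Z(x)+Z(y),\qquad\mathcal P^\Delta(\phi)=\{f: x,y\in\mathcal P(\phi)\}.$$

### Step 1. $\sigma^\Delta$ is a stability condition, and is locally finite if and only if $\sigma$ is

Axioms (S1) and (S2) are immediate. For (S3), take $f\in\mathcal P^\Delta(\phi)$ and $g\in\mathcal P^\Delta(\psi)$ with $\phi>\psi$. Then the terms on both sides of $\operatorname{Hom}_D(f,g)$ in (2.2) vanish.

For (S4), we show that *$f$ has an HN filtration whose phases are those of $x$ together with those of $y$.* We induct on the number of these phases. If there are none, then $f=0$. Otherwise let $\phi$ be the largest. The HN filtrations of $x$ and $y$ give triangles
$$x'\to x\to x'',\qquad y'\to y\to y'',$$
where $x',y'\in\mathcal P(\phi)$ are not both zero, and $x'',y''$ carry the remaining factors, all of phase less than $\phi$.

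Since $\operatorname{Hom}(x',y'')=0$, the composite $x'\to x\to y$ factors through an arrow $f'\colon x'\to y'$. The resulting commutative square lifts to a morphism $f'\to f$ in $D$. Its cone $f''$ has ends $x''$ and $y''$, so the induction hypothesis applies to $f''$. By the octahedral axiom, $f'\in\mathcal P^\Delta(\phi)$ followed by the HN factors of $f''$ gives the required filtration.

In particular,
$$\phi^+_{\sigma^\Delta}(f)=\max\{\phi^+_\sigma(x),\phi^+_\sigma(y)\},\qquad\phi^-_{\sigma^\Delta}(f)=\min\{\phi^-_\sigma(x),\phi^-_\sigma(y)\}.\tag{3.1}$$

Thus $f\in\mathcal P^\Delta(I)$ if and only if $x,y\in\mathcal P(I)$. For $I$ of length less than $1$, the functors $d_0,d_1,s$ therefore preserve strict short exact sequences in these categories. A chain of strict subobjects of $f$ stabilizes once it does so at both ends. A chain of strict subobjects of $x$ stabilizes once its image under $s$ does. This proves the claim about local finiteness.

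### Step 2. The map $\sigma\mapsto\sigma^\Delta$ is a topological embedding, and preserves and reflects reasonableness and fullness

If $f$ is semistable, then $Z(x)$ and $Z(y)$ lie on one ray, so
$$|Z^\Delta(f)|=|Z(x)|+|Z(y)|.\tag{3.2}$$
If $a$ is semistable, then so are $(a\to0)$ and $(0\to a)$, and both have charge $Z(a)$. Hence $|Z^\Delta|$ and $|Z|$ have the same infimum on semistable objects. This settles reasonableness.

The triangle $(0\to y)\to f\to(x\to0)$ shows that the homomorphisms $K_0(D)\to\mathbb C$ are exactly the maps $U(f)=U_1(x)+U_0(y)$ with $U_0,U_1\in\operatorname{Hom}(K_0(T),\mathbb C)$. We have
$$\|U\|_{\sigma^\Delta}=\max\{\|U_0\|_\sigma,\|U_1\|_\sigma\}.\tag{3.3}$$
Here $\le$ follows from (3.2), and $\ge$ follows by testing on $(a\to0)$ and $(0\to a)$. This settles fullness.

The map is injective, since $2Z(a)=Z^\Delta(sa)$ and $\mathcal P(\phi)=\{a:sa\in\mathcal P^\Delta(\phi)\}$. By (3.1) and (3.3),
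$$d(\mathcal P^\Delta,\mathcal P'^\Delta)=d(\mathcal P,\mathcal P'),\qquad\|Z'^\Delta-Z^\Delta\|_{\sigma^\Delta}=\|Z'-Z\|_\sigma.$$
So $\sigma'\in B_\epsilon(\sigma)$ if and only if $\sigma'^\Delta\in B_\epsilon(\sigma^\Delta)$, and the map is a homeomorphism onto its image.

### Step 3. The image is closed

Consider the following equations on $\tau=(W,\mathcal Q)\in\operatorname{Stab}D$, one set for each arrow $f$:
$$\begin{aligned}2W(f)&=W(sx)+W(sy),\\ \phi^+_\tau(f)&=\max\{\phi^+_\tau(sx),\phi^+_\tau(sy)\},\\ \phi^-_\tau(f)&=\min\{\phi^-_\tau(sx),\phi^-_\tau(sy)\}.\end{aligned}\tag{3.4}$$
Both sides of each equation are continuous in $\tau$, so the common solution set is closed. By (3.1), it contains every $\sigma^\Delta$.

Conversely, let $\tau$ be a solution. Define $\sigma=(Z,\mathcal P)$ by
$$Z(a)=\tfrac12W(sa),\qquad\mathcal P(\phi)=\{a:sa\in\mathcal Q(\phi)\}.$$
By (3.4) and (2.1),
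$$W(f)=Z(x)+Z(y),\qquad f\in\mathcal Q(\phi)\iff x,y\in\mathcal P(\phi).\tag{3.5}$$
The pair $\sigma$ satisfies (S1)–(S3) because $s$ is exact and faithful. For (S4), apply $d_0$ to the HN filtration of $sa$ and delete the zero factors. By (3.5), the result is an HN filtration of $a$.

So $\sigma$ is a stability condition, and (3.5) says that $\tau=\sigma^\Delta$. By Step 1, $\sigma$ is locally finite. The image therefore equals the solution set, and is closed.

### Step 4. Rotation

An exact autoequivalence $\Phi$ acts on $\operatorname{Stab}D$ by $(W,\mathcal Q)\mapsto(W\circ\Phi^{-1},\Phi\mathcal Q)$. This action is a homeomorphism, and it preserves reasonableness and fullness. The table in Theorem A says precisely that
$$d_0^*\sigma=R^{-1}\sigma^\Delta,\qquad d_1^*\sigma=R\,\sigma^\Delta.\tag{3.6}$$
So Steps 1–3 prove existence and assertions (1), (3) and (4).

For (2), suppose that $d_0^*\sigma=d_1^*\sigma'$. Comparing central charges gives
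$$2Z(y)-Z(x)=2Z'(x)-Z'(y)$$
for every arrow $x\to y$. Taking $y=0$ gives $Z=-2Z'$, and taking $x=0$ gives $Z'=-2Z$. Hence $Z=0$. This is impossible, because $T\neq0$ contains a semistable object. ∎

### Agreement with Kawatani's definition

Let $\mathcal H$ be the heart of $\sigma$. In [K1], $d_0^*\sigma$ and $d_1^*\sigma$ are defined through the triangles
$$(\operatorname{fib}f\to0)\to f\to sy,\qquad sx\to f\to(0\to\operatorname{cof}f),$$
respectively. By definition, they have the following hearts and charges.

- For $d_0^*\sigma$: the heart $\{f: y\in\mathcal H,\ \operatorname{fib}f\in\mathcal H[-1]\}$ and the charge $Z(y)-Z(\operatorname{fib}f)$.
- For $d_1^*\sigma$: the heart $\{f: x\in\mathcal H,\ \operatorname{cof}f\in\mathcal H[1]\}$ and the charge $Z(x)-Z(\operatorname{cof}f)$.

By (3.1), the heart of $\sigma^\Delta$ is $\{f:x,y\in\mathcal H\}$. Since $\operatorname{cof}f=(\operatorname{fib}f)[1]$, the stability conditions (3.6) have exactly the hearts and charges just listed. So the two constructions agree.

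## 4. Joining the two images

Kawatani's second theorem [K1, Theorem 1.4] says that the two images are joined by a path when $T=D^b(\operatorname{coh}\mathbb P^1)$. He later joined $d_0^*\sigma$ to $d_1^*\sigma$ for every rational $\sigma$ when $K_0(T)$ has finite rank, by a longer deformation argument [K2, Theorem 1.3].

We reprove the result for $\mathbb P^1$. We keep the kernel–image–cokernel filtration from [K1, §5], but replace its two glued families, and the matching between them, by a single family.

**Theorem B.** *If $\sigma\in\operatorname{Stab}^rT$ has real-valued central charge, then a path in $\operatorname{Stab}^rD$ joins $d_0^*\sigma$ to $d_1^*\sigma$.*

*Proof.* All phases of $\sigma$ are integers, so $\mathcal A=\mathcal P(0)$ is the heart of a bounded t-structure. For $k\in\mathbb Z$, let $\mathcal S_k$ be the essential image of $\mathcal A$ under $R^ks$. Then $\mathcal S_{-1}$, $\mathcal S_0$ and $\mathcal S_1$ consist of the arrows $(0\to a)$, $sa$ and $(a\to0)$ with $a\in\mathcal A$, and $\mathcal S_{k+3}=\mathcal S_k[1]$.

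*(i) We have $\operatorname{Hom}(\mathcal S_k,\mathcal S_l)=0$ for $k>l$.* After applying $R^{-k}$, we may assume $k=0$. For $a\in\mathcal A$ and $g\in\mathcal S_l$ with $l<0$, the source $d_1g$ lies in $\mathcal A[n]$ for some $n<0$. Hence $\operatorname{Hom}(sa,g)=\operatorname{Hom}(a,d_1g)=0$.

*(ii) Every arrow has a finite filtration with factors in the $\mathcal S_k$, with $k$ strictly decreasing.* By Step 1 and shifting, it suffices to filter $f\in\mathcal P^\Delta(0)$ with factors in $\mathcal S_1,\mathcal S_0,\mathcal S_{-1}$, in that order. Let $p\colon x\to\operatorname{im}f$ be the projection in $\mathcal A$. Lifting the evident commutative squares gives triangles
$$(\ker f\to0)\to p\to s(\operatorname{im}f),\qquad p\to f\to(0\to\operatorname{coker}f),$$
as required. This also shows that $\mathcal P^\Delta(0)$ is the extension closure $\langle\mathcal S_{-1},\mathcal S_0,\mathcal S_1\rangle$.

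Now let $w$ range over the path-connected set $\Omega=\{\operatorname{Im}w\ge0\}\setminus\{0,1\}$, and put
$$Z_w(f)=wZ(x)+(1-w)Z(y).$$
Then $Z_w(R^ksa)=c_kZ(a)$, where
$$c_0=1,\qquad c_1=w,\qquad c_2=w-1,\qquad c_{k+3}=-c_k.$$
Set $\theta_k=\frac1\pi\arg c_k\in[0,1]$ for $k=0,1,2$, and extend by $\theta_{k+3}=\theta_k+1$. The numbers $\theta_k$ are nondecreasing in $k$ and continuous in $w$. Let $\mathcal Q_w(\phi)$ be the extension closure of the $\mathcal S_k$ with $\theta_k=\phi$, and zero if there are none.

The pair $\tau_w=(Z_w,\mathcal Q_w)$ satisfies (S1) and (S2) by construction, and (S3) by (i). Axiom (S4) follows from (ii) by merging adjacent factors of equal phase.

A $\tau_w$-semistable object is an iterated extension of objects $R^ksa$ whose charges $c_kZ(a)$ lie on one ray. So $\tau_w$ is reasonable, and hence locally finite [CP, Lemma 1.1]. For the same reason, for $v\in\Omega$,
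$$\|Z_v-Z_w\|_{\tau_w}\le\max_{k=0,1,2}\left|\frac{c_k(v)}{c_k(w)}-1\right|.$$
The filtration in (ii) does not depend on $w$, so also
$$d(\mathcal Q_v,\mathcal Q_w)\le\max_{k=0,1,2}|\theta_k(v)-\theta_k(w)|.$$
Thus $w\mapsto\tau_w$ is continuous on $\Omega$.

At $w=-1$ and $w=2$, all the $\theta_k$ are integers, and
$$\mathcal Q_{-1}(0)=\langle\mathcal S_{-2},\mathcal S_{-1},\mathcal S_0\rangle=R^{-1}\mathcal P^\Delta(0),\qquad\mathcal Q_2(0)=\langle\mathcal S_0,\mathcal S_1,\mathcal S_2\rangle=R\,\mathcal P^\Delta(0).$$
The charges there are $2Z(y)-Z(x)$ and $2Z(x)-Z(y)$. By (3.6), $\tau_{-1}=d_0^*\sigma$ and $\tau_2=d_1^*\sigma$. ∎

If $T$ has a bounded t-structure with a finite-length heart $\mathcal A$, then $\mathcal P(n)=\mathcal A[n]$ and $Z=\text{length}$ define a stability condition as in Theorem B. This applies to $D^b(\operatorname{coh}\mathbb P^1)$, which is equivalent to the bounded derived category of finite-dimensional representations of the Kronecker quiver [Be]. So a path joins the two images, which is [K1, Theorem 1.4]. As in [K1], the connectedness of $\operatorname{Stab}D^b(\operatorname{coh}\mathbb P^1)$ [Ma, Ok] then shows that the union of the two images is path connected.
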